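\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\wY}{\widetilde Y}
\newcommand{\wV}{\widetilde V}
\newcommand{\wO}{\widetilde\Omega^1_Y}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
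\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title[Projective $d$-semistable models]{Projective $d$-semistable models of normal crossing Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a projective normal crossing Calabi--Yau threefold with a reduced collective normal divisor has a projective $d$-semistable model after an arbitrarily small locally trivial deformation. The number of components and the singularities of the divisor are arbitrary. We compute the Hodge numbers of the smoothings, and show by examples that neither the deformation nor the reducedness can be omitted.
\end{abstract}
\maketitle

\section{Introduction}

By a Calabi--Yau manifold we mean a projective manifold with trivial canonical bundle and no holomorphic forms of intermediate degree. One way to obtain such manifolds is to smooth normal crossing varieties. For $K3$ surfaces this goes back to V.~Kulikov and R.~Friedman (\cite{Ku,Fr}), and in higher dimensions to Y.~Kawamata and Y.~Namikawa (\cite{KN}). For a smoothing with smooth total space, the variety $Y$ must be $d$-semistable, that is, the line bundle $T^1_Y$ on its singular locus must be trivial. If it is not, one tries to blow up the zero divisor $C$ of a section of $T^1_Y$, called a collective normal divisor. When three components meet, the blown-up components may no longer fit together, and if they do, their union may not be projective.

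N.-H.~Lee solved both problems for threefolds under the following assumptions (\cite[Corollary 5.7]{Le2}).
\begin{enumerate}
\item[(a)] There are three components, their intersections are connected, and the components and double surfaces have $h^1(\cO)=h^2(\cO)=0$.
\item[(b)] $C$ consists of distinct smooth curves and is transverse to the triple curve.
\item[(c)] These curves come in triples with a common trace on the triple curve, and the class of each triple extends to the components.
\end{enumerate}
Later S.~Felten, M.~Filip and H.~Ruddat smoothed $Y$ itself, with singular total space, when $C$ is smooth and transverse on every stratum (\cite{FFR}). Modifications like Lee's are called log resolutions by A.~Corti, T.~Gr\"afnitz and H.~Ruddat, who construct them in examples and conjecture their existence for a class of local singularities (\cite{CR,CGR}). For the difficulties of logarithmic deformation theory with more general singularities, see \cite{FZ}.

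In this note we remove (a), (b) and (c), keeping only reducedness. Our main result (Theorem \ref{main}) is the following.
\begin{quote}\itshape
Let $Y$ be a projective normal crossing threefold with $\omega_Y\simeq\cO_Y$ and $H^1(\cO_Y)=0$, and let $C$ be a reduced collective normal divisor. Then $(Y,C)$ has arbitrarily small locally trivial deformations that admit projective $d$-semistable models. These models have the dual complex of $Y$ and are smoothable to Calabi--Yau threefolds.
\end{quote}
The statement becomes false if the deformation is not allowed (Example \ref{k3}). It also becomes false without reducedness, even under (a) (Theorem \ref{counter}). For divisors of the kind in (b), in any dimension, we moreover classify the projective models of $Y$ itself (Theorem \ref{proj}). This replaces (c) by a necessary and sufficient condition and contains Lee's result.

The sections are arranged as follows.

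Section \ref{sec2} fixes notation and recalls the smoothing theorem.

In Section \ref{sec3} we construct models along divisors with mild singularities. The local ingredient is the classical toric resolution given by a triangulation of a product of two simplices (\cite[Chapter 7]{GKZ}; compare \cite{Ha}).

Section \ref{sec4} contains the projectivity criterion, the Hodge numbers, and an example where the criterion fails.

The main result is proved in Section \ref{sec5}. We kill obstructions by means of line bundles, an idea from \cite{Na,Gr} which is a form of semiregularity (\cite{Bl}). The line bundles we need live only on $Y\setminus C$.

Section \ref{sec6} gives examples of type IV and the non-reduced counterexample.

\section{Normal crossing varieties and their smoothing}\label{sec2}

Normal crossing varieties are assumed to have smooth components. Throughout, $Y=Y_1\cup\dots\cup Y_r$ is a connected complex projective one, with $r\ge2$ and dimension $n\ge3$. Sheaves are analytic. Put $Y_I=\bigcap_{i\in I}Y_i$ and $D=\operatorname{Sing}Y$. A \emph{stratum} $S$ is a connected component of some $Y_I$, and $\partial S$ is the union of the strata properly contained in it. Near a point on exactly $k$ components we write
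\[
Y=\{P=0\}\subset\CC^k_x\times\CC^{n+1-k}_u,\qquad P=x_1\cdots x_k .
\]
The sheaf $T^1_Y=\mathcal Ext^1(\Omega^1_Y,\cO_Y)$ is a line bundle on $D$. We trivialize it locally by letting a function $f$ stand for the deformation $P=tf$. For a component $S$ of $Y_I$ with $|I|\ge2$,
\begin{equation}\label{t1}
T^1_Y|_S=\bigotimes_{j\in I}N_{S/Y_{I\setminus j}}\otimes\cO_S(\partial S).
\end{equation}
The variety $Y$ is \emph{$d$-semistable} if $T^1_Y\simeq\cO_D$. Let $\wO$ be $\Omega^1_Y$ modulo torsion. The mixed Hodge structure on $H^q(Y)$ has weights at most $q$, and
\[
\Gr_F^0=H^q(\cO_Y),\quad \Gr_F^1=H^{q-1}(\wO),\quad
\Gr^W_q=\ker\Big(\bigoplus H^q(Y_i)\to\bigoplus H^q(Y_{ij})\Big).
\]
We refer to \cite{Fr} for these facts.

The following theorem was proved in \cite{KN} under additional vanishing assumptions, which were removed in \cite{CLM,FFR}; see also \cite{FP}.

\begin{theorem}\label{smooth}
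If $Y$ is $d$-semistable and $\omega_Y\simeq\cO_Y$, then $Y$ is the central fiber of a proper flat family over a disk whose total space and general fiber $M_Y$ are smooth.
\end{theorem}

We always assume:

\begin{condition}\label{cy}
$\omega_Y\simeq\cO_Y$ and $H^q(\cO_Y)=0$ for $0<q<n$.
\end{condition}

For $n=3$, the vanishing follows from $H^1(\cO_Y)=0$ by duality. Under this condition line bundles extend to small deformations. Hence, in Theorem \ref{smooth}, the family is projective and $M_Y$ is a Calabi--Yau manifold. In the terminology of \cite{Le2}, $Y$ is then a $d$-semistable Calabi--Yau $n$-fold whose type is one more than the dimension of its dual complex.

\begin{definition}
By a \emph{divisor} $C$ on $D$ we mean an effective Cartier divisor containing no stratum. It is \emph{reduced} if every $C_{ij}=C|_{Y_{ij}}$ is reduced, and it is a \emph{collective normal divisor} if $\cO_D(C)\simeq T^1_Y$. A \emph{model of $Y$ along $C$} is a proper morphism $\pi:\wY\to Y$ from a normal crossing variety such that
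\begin{enumerate}
\item $\pi$ is an isomorphism over $Y\setminus C$ and maps no stratum into $C$;
\item the identifications over $Y\setminus C$ extend to isomorphisms $\omega_{\wY}\simeq\pi^*\omega_Y$ and $T^1_{\wY}\simeq\pi^*(T^1_Y(-C))$.
\end{enumerate}
A model along a collective normal divisor is called a \emph{$d$-semistable model}.
\end{definition}

The strata of $\wY$ map birationally to those of $Y$. So the dual complex is unchanged, and the Mayer--Vietoris resolutions give $R\pi_*\cO_{\wY}=\cO_Y$. In particular $\wY$ satisfies Condition \ref{cy}.

\begin{example}
If $r=2$ and $C$ is smooth, one gets a model by blowing up $C$ in $Y_1$ and attaching $Y_2$ to the proper transform of $D$ (\cite{KN}). The varieties constructed in \cite[\S5]{Le2} are models with $r=n=3$.
\end{example}

\section{The case of admissible divisors}\label{sec3}

Let $C$ be a reduced divisor. The letter $\Gamma$ will denote an irreducible component of some $C_{ij}$. We record on which side, and in which order, the $\Gamma$'s are blown up by means of integers.

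\begin{definition}
A \emph{weight} $\lambda$ is a collection of integral divisors $\lambda_{ij}=-\lambda_{ji}=\sum\lambda_{ij}(\Gamma)\Gamma$ on the $Y_{ij}$, supported on $C$, such that $\lambda_{ij}+\lambda_{jh}+\lambda_{hi}=0$ as a divisor on each $Y_{ijh}$. We write $\Lambda$ for the group of weights and $\underline\Lambda$ for the sheaf of local weights.
\end{definition}

Let $\cG$ be the sheaf of collections of meromorphic functions $g_{ij}=g_{ji}^{-1}$ on the $Y_{ij}$ that are units off $C$ and satisfy $g_{ij}g_{jh}g_{hi}=1$ on $Y_{ijh}$. Since the Mayer--Vietoris resolution of $\cO_Y^*$ is exact, so is
\begin{equation}\label{mult}
1\to\cO_Y^*\to\prod_i\cO_{Y_i}^*\to\cG\xrightarrow{\dv}\underline\Lambda\to0.
\end{equation}
An algebraic line bundle $L$ on $Y\setminus C$ extends uniquely to a line bundle $L_i$ on each $Y_i$, because $C$ has codimension two. The gluing maps extend to isomorphisms $L_i|_{Y_{ij}}\simeq L_j|_{Y_{ij}}(\lambda_{ij})$ for a unique $\lambda\in\Lambda$, the \emph{weight of $L$}. Thus $\Pic(Y\setminus C)$ is the first hypercohomology of the two middle terms of \eqref{mult}, and we get an exact sequence
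\begin{equation}\label{pic}
0\to\Pic(Y)\to\Pic(Y\setminus C)\to\Lambda\xrightarrow{\beta}H^2(\cO_Y^*),
\end{equation}
where $\beta$ is the double connecting map.

\begin{definition}
A reduced divisor $C$ is \emph{admissible} if every $p\in C$, lying on $k$ components, has the following property. Near $p$ the equation of $C$ is $f=f_1\cdots f_m$ with $f_l(p)=0$, and any $k-1$ or fewer of the differentials $d_uf_l(p)$ are linearly independent.
\end{definition}

For $n=3$ this says that the $C_{ij}$ have smooth branches and are transverse to the triple curves.

\begin{lemma}\label{exc}
Let $\pi$ be a model along an admissible $C$, possibly only over an open subset of $Y$. For each $\Gamma\subset Y_{ij}$, exactly one of $\wY_i$, $\wY_j$ carries an exceptional prime divisor $E_\Gamma$ over $\Gamma$. Its valuation is the order of vanishing along $\Gamma$, and $\pi_*(E_\Gamma|_{\wY_{ij}})=\Gamma$. There are no other exceptional prime divisors.
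\end{lemma}

\begin{proof}
Let $S$ be a component of $Y_I$, let $Z$ be a component of $C\cap S$, and let $p\in Z$ be general. At $p$ we have $m=1$, by reducedness if $|I|=2$ and by admissibility otherwise. So we may take $f=u_1$. The map $\widetilde S\to S$ is an isomorphism over $p$; call the point above it $\tilde p$.

On $\wY_i$ near $\tilde p$ write $x_j=\tilde x_jg_{ij}$, where $\tilde x_j$ is an equation of $\wY_{ij}$. Then $g_{ij}|_{\widetilde S}$ represents the map $N_{\widetilde S/\wY_{I\setminus j}}\to\pi^*N_{S/Y_{I\setminus j}}$. By \eqref{t1} and the definition of a model, the product of these maps over $j\in I$ has divisor $Z$. So one of them, with index $j_0$, vanishes simply along $Z$, and the others are invertible. Hence $\wY_{j_0}\to Y_{j_0}$ is a local isomorphism at $\tilde p$. For $i\ne j_0$, the function $g_{ij_0}$ defines a smooth divisor lying over $C$. It therefore divides $f$, and the quotient is a unit, as one sees on $\widetilde S$. Thus
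\[
x_{j_0}/f,\qquad x_j\ \ (j\in I\setminus\{i,j_0\}),\qquad u
\]
are coordinates on $\wY_i$ at $\tilde p$. For $|I|=2$ this exhibits $E_\Gamma$.

Now let $E\subset\wY_i$ be any exceptional prime divisor, with valuation $v$ and image $Z\subset C$. Since $\omega_{\wY}\simeq\pi^*\omega_Y$, its log discrepancy for $(Y_i,\partial Y_i)$ is $1$. Let $S$ be the smallest stratum containing $Z$, and let $u_1,\dots,u_c$ cut out $Z$ in $S$ at a general point. The pair $(Y_i,\partial Y_i+\sum\dv u_a)$ has normal crossings, so $1\ge\sum v(u_a)\ge c\ge1$. Hence we are in the situation above, $v(f)=1$, and $E$ is a log canonical place of this pair. Such places are monomial valuations. So the center of $v$ on $\wY_i$ passes through $\tilde p$, and it lies in $f=0$ and in $x_j=0$ for all $j\in I\setminus\{i,j_0\}$. It is a divisor only if $I=\{i,j_0\}$ and $E=E_\Gamma$.
\end{proof}

Fix $p\in C$ as in the definition of admissibility, and put
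\[
V=\{x_1\cdots x_k=y_0y_1\cdots y_m\},\qquad V_{il}=\{x_i=y_l=0\}.
\]
This is the toric variety of the cone over $\Delta^{k-1}\times\Delta^m$, and the $V_{il}$ are its toric divisors. Near $p$ a weight has the form $\lambda_{ij}=\sum_{l\ge1}(w_{il}-w_{jl})\dv f_l$ with $w_{il}\in\ZZ$. Put $w_{i0}=0$ and $W_\lambda=\sum w_{il}V_{il}$; its divisor class depends only on $\lambda$. The heights $w_{il}$ define a regular subdivision of $\Delta^{k-1}\times\Delta^m$, and hence a small toric modification $\wV\to V$ on which $W_\lambda$ is relatively ample.

We call $\lambda$ \emph{generic} if this subdivision is a triangulation for every $p$. For $n=3$ only $k=2$ and $(k,m)=(3,1)$ occur. Then $\lambda$ is generic exactly when all $\lambda_{ij}(\Gamma)$ are non-zero and different branches of $C_{ij}$ through a point have different coefficients.

\begin{theorem}\label{model}
Let $C$ be admissible. Every generic weight $\lambda$ determines a model $\wY_\lambda$ along $C$. The divisor $E_\Gamma$, for $\Gamma\subset Y_{ij}$, lies on $\wY_i$ exactly when $\lambda_{ij}(\Gamma)>0$, and
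\begin{equation}\label{ample}
-\sum_{E_\Gamma\subset\wY_i}\lambda_{ij}(\Gamma)E_\Gamma
\end{equation}
is ample on $\wY_i$ relative to $Y_i$.
\end{theorem}

\begin{proof}
We first work near $p$. Extend the $f_l$ to functions of $(x,u)$, put $t=y_0$, and let
\[
\widetilde\cX=\{y_l=f_l(x,u),\ 1\le l\le m\}\subset\wV\times\CC^{n+1-k}_u .
\]
It maps properly onto $\{P=tf\}$. Let $\wY\subset\widetilde\cX$ be the fiber $t=0$.

The vertices of $\Delta^{k-1}\times\Delta^m$ are the edges $\epsilon=(i,l)$ of a complete bipartite graph. Simplices correspond to forests, and all of them are unimodular. So $\wV$ is smooth. A point of $\wV$ over the origin lies in the orbit of a forest without isolated vertices. There are local coordinates including one $z_\epsilon$ for each edge of this forest, such that up to units
\[
x_i=\prod_{\epsilon\ni i}z_\epsilon,\qquad y_l=\prod_{\epsilon\ni l}z_\epsilon .
\]

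\emph{Claim.} At such a point the differentials $d(y_l-f_l)$ for $l\ge1$, and $dz_\epsilon$ for the edges $\epsilon=(i,0)$, are linearly independent.

\emph{Proof of Claim.} Call $l\ge1$ \emph{free} if it is a leaf whose neighbor has degree at least two. If $\epsilon$ is the edge at a free $l$, then $dz_\epsilon$ occurs in $d(y_l-f_l)$ and in no other member of the list. So a linear relation involves no free $l$.

In a tree with $k'$ vertices of the kind $i$ we have $\sum_l(\deg l-1)=k'-1$. It thus has at most $k'-1$ non-free vertices $l\ge1$, unless it is a single edge $(i,l)$ with $l\ge1$, when it has $k'=1$ of them. The tree containing $l=0$ is not of this form. So at most $k-1$ vertices $l\ge1$ are non-free. By admissibility, the $du$-part of the relation shows that they are not involved either. This proves the claim.

Hence $\widetilde\cX$ is smooth of dimension $n+1$ over a neighborhood of $p$, and $\wY$ is a reduced normal crossing divisor in it. Let $\wY_I$ be the part cut out by $\bigcap_{i\in I}\wV_{i0}$. The vertices $(i,0)$, $i\in I$, span a simplicial face of the polytope. So $\bigcap_{i\in I}\wV_{i0}$ maps birationally onto the affine space $\bigcap_{i\in I}V_{i0}$, with connected fibers. Therefore the manifold $\wY_I$ is connected and maps onto $Y_I$. Off $C$ we are in the smooth locus of $V$, so $\wY\to Y$ is an isomorphism there.

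Since $\wV\to V$ is crepant, adjunction gives $\omega_{\wY}\simeq\pi^*\omega_Y$. The family $\widetilde\cX$ defines a generator of $T^1_{\wY}$. Off $C$ it equals the class $f$ of $\{P=tf\}$, which generates $T^1_Y(-C)$. So $\wY$ is a model near $p$.

The divisor $W_\lambda$ is linearly equivalent to $\sum_{j\ne i,\,l\ge1}(w_{jl}-w_{il})\wV_{jl}$. This restricts on $\wY_i$ to a relatively ample divisor lying over $C$, which is a combination of the $E_\Gamma$ by Lemma \ref{exc}. At a general point of $\Gamma\subset Y_{ij}$ the family is $x_ix_j=tf$. If $\lambda_{ij}(\Gamma)>0$, then $\widetilde\cX$ is the blow-up of $(x_j,f)$ there, which blows up $\Gamma$ in $Y_i$ and leaves $Y_j$ unchanged. So the restriction is \eqref{ample}.

It follows that $\wY_i=\Proj\bigoplus_q\mathcal I_{i,q}$, where $\mathcal I_{i,q}\subset\cO_{Y_i}$ consists of the functions vanishing to order at least $q\lambda_{ij}(\Gamma)$ along each $\Gamma\subset Y_{ij}$. This depends only on $\lambda$. So on an overlap of two neighborhoods, the identity off $C$ extends to isomorphisms of the components. These agree on the double loci by continuity, and the local models glue.
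\end{proof}

\section{Projectivity and an example}\label{sec4}

\begin{theorem}\label{proj}
Let $C$ be admissible.
\begin{enumerate}
\item For generic $\lambda$, restriction gives $\Pic(\wY_\lambda)\simeq\Pic(Y\setminus C)$.
\item The projective models along $C$ are exactly the $\wY_\lambda$ with $\lambda\in\ker\beta$ generic.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{exc}, a line bundle on any model restricts on $\wY_i$ to
\begin{equation}\label{ext}
\pi^*L_i\Big(-\sum_{E_\Gamma\subset\wY_i}\mu_{ij}(\Gamma)E_\Gamma\Big),
\end{equation}
where $L$ is its restriction to $Y\setminus C$. Comparing on $\wY_{ij}$ shows that $\mu$ is the weight of $L$. This gives injectivity in (1). Conversely, let $L$ have weight $\mu$. Locally on $Y$, the line bundle defined by $W_\mu$ on $\wY_\lambda$ has the same weight. By \eqref{mult} it is isomorphic to $L$ off $C$, compatibly with the extensions to the $Y_i$. So the bundles \eqref{ext} glue, which proves (1).

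If $\lambda\in\ker\beta$ is generic, it is the weight of some $L$. The extension of $L$ to $\wY_\lambda$ is relatively ample by \eqref{ample}. So $\wY_\lambda$ is projective.

Now let $\wY$ be any projective model and $\lambda\in\ker\beta$ the weight of an ample line bundle. By \eqref{ext}, the divisor \eqref{ample} is relatively ample. So its numbers $\lambda_{ij}(\Gamma)$ are positive, and $\wY_i=\Proj\bigoplus\mathcal I_{i,q}$. It remains to show that $\lambda$ is generic.

Near $p$, perturb the heights slightly to get a triangulation refining the given subdivision, without changing the signs of the $\lambda_{ij}(\Gamma)$. Let $\wV'$ and $\wY'$ be the resulting toric variety and local model. On $\wV'$ the divisor $W_\lambda$ is relatively nef, hence relatively base point free, and it restricts to \eqref{ample} on $\wY'_i$. It thus defines a proper birational morphism $\wY'_i\to\wY_i$. This contracts no divisor by Lemma \ref{exc}, and its target is smooth, so it is an isomorphism. Hence $W_\lambda$ is ample on the fiber of $\wY'$ over $p$, which is the whole fiber of $\wV'$ over the origin. Therefore $\wV'=\wV$.
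\end{proof}

\begin{corollary}\label{crit}
Let $C$ be an admissible collective normal divisor.
\begin{enumerate}
\item Suppose $C=C^1+\dots+C^\alpha$, where each $C^l$ is a divisor on $D$ that is smooth on every stratum. If $\alpha=1$, or if every $\cO_D(C^l)|_{\partial Y_i}$ extends to $Y_i$, then $Y$ has a projective model along $C$.
\item For $n=3$, a projective model along $C$ exists if and only if, for any two branches of a curve $C_{ij}$ through one point, some weight in $\ker\beta$ has different coefficients on them.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $Y'=\bigcup_{j\ne i}Y_j$. Then $\partial Y_i$ is a Cartier divisor on $Y_i$ and on $Y'$, and $T^1_Y|_{\partial Y_i}$ is the product of its two normal bundles. Off $C$, a section defining $C$ glues $\cO_{Y_i}(\partial Y_i)$ to $\cO_{Y'}(-\partial Y_i)$. Taking tensor products, we see that the weights $\lambda_{ij}=(w_i-w_j)C_{ij}$ lie in $\ker\beta$ for all $w_i\in\ZZ$. This settles the case $\alpha=1$. It also shows that no coefficient vanishes identically on $\ker\beta$, so (2) follows by taking a general element of $\ker\beta$.

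In the remaining case, glue an extension of $\cO_D(C^l)|_{\partial Y_i}$ to $\cO_{Y'}$ off $C^l$. Then $\lambda_{ij}=\sum_l(w_{il}-w_{jl})C^l_{ij}$ lies in $\ker\beta$ for every integer matrix $(w_{il})$, and a general matrix gives a generic weight.
\end{proof}

Part (1) contains the existence statement of \cite[Corollary 5.7]{Le2}. By Bertini's theorem it also gives a projective $d$-semistable model, in any dimension, whenever $T^1_Y$ is globally generated. The next formulas extend those of \cite{Le1,Le2}.

\begin{proposition}\label{hodge}
Let $n=3$, and let $\wY$ be a projective model along an admissible collective normal divisor $C$. Let $\gamma$ be the number of points of $C$ on the triple curves. Then
\begin{align*}
h^{1,1}(M_{\wY})&=h^2(Y)+\rk\ker\beta-r+1,\\
e(M_{\wY})&=e(Y\setminus D)+\sum_\Gamma e(\Gamma)-2\gamma,
\end{align*}
and $h^{1,2}=h^{1,1}-e/2$.
\end{proposition}

\begin{proof}
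Since $H^2(M_{\wY})$ has type $(1,1)$, the logarithm of monodromy vanishes on it. The Clemens--Schmid sequence gives $h^2(M_{\wY})=h^2(\wY)-r+1$. By Condition \ref{cy}, $\Pic=H^2(\,\cdot\,,\ZZ)$ for $Y$ and $\wY$. Now use Theorem \ref{proj} and \eqref{pic}.

The fibers of the contraction $M_{\wY}\to\wY$ over the singular locus $\widetilde D$ are tori, so $e(M_{\wY})=e(\wY\setminus\widetilde D)$. The part of $\wY\setminus\widetilde D$ over $p\in C$ is a union of torus orbits. Its fixed points correspond to the trees of the triangulation in which $l=0$ is a leaf, that is, to the maximal simplices of the facet $\Delta^{k-1}\times\Delta^{m-1}$. Their number is $m$ if $k=2$, and $1$ if $k=3$. The curves $\Gamma$ are smooth by genericity, and $\sum e(\Gamma)$ counts such a point $m$ times and three times respectively.
\end{proof}

The criterion can fail for every choice of $C$.

\begin{example}\label{k3}
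Let $S\subset\PP^3$ be a smooth quartic containing two incident lines $R_1,R_2$. Put $R=R_1+R_2$, and let $H$ be the hyperplane class. The ideal of a conic is generated in degree at most two. Applying this to $R$ and to its residual conic, we find smooth irreducible curves $B'\in|4H+R|$ and $B''\in|4H-2R|$.

On $\PP^3\cup_S\PP^3$, take the divisor $B'+B''$ and the generic weight $\lambda_{12}=2B'+B''\sim12H$. The corresponding model $Y$ is projective, and $T^1_Y=\cO_S(8H-B'-B'')=\cO_S(R)$. So $R$ is the only collective normal divisor of $Y$. Line bundles on the two components of $Y$ restrict to classes in $\ZZ H+\ZZ R$, which are orthogonal to $R_1-R_2$. Hence every weight in $\ker\beta$ has equal coefficients on $R_1$ and $R_2$. By Corollary \ref{crit}, $Y$ has no projective $d$-semistable model.
\end{example}

\section{Producing projective models by deformation}\label{sec5}

In this section $n=3$ and $C=\dv s$, with $s\in H^0(T^1_Y)$, is an arbitrary reduced collective normal divisor. We show that each of its singularities either can be deformed away, or is a node whose branches are distinguished by a line bundle.

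The sheaf $T_Y$ of derivations is locally $\bigoplus\cO_Y\,x_i\partial_{x_i}\oplus\bigoplus\cO_Y\,\partial_{u_a}$. It is maximal Cohen--Macaulay with dual $\wO$, so $H^q(T_Y)^*=H^{3-q}(\wO)$. Derivations act on $T^1_Y$: if $\xi(P)=aP$ and $s$ is given by $f$, then
\[
\xi\cdot s=\xi(f)-af .
\]
This is $\cO_Y$-linear in $\xi$. Call $p\in C$ \emph{bad} if $d_uf(p)=0$. There are finitely many bad points, and $T_Y\cdot s\subset\fm_pT^1_Y$ for each of them. By a \emph{node} we mean an ordinary double point of some $C_{ij}$ off the triple curves.

Let $\Lambda_0\subset\Lambda$ consist of the weights for which every $\lambda_{ij}$ is locally a multiple of $C_{ij}$. For a node $p$, let $\Lambda_p\supset\Lambda_0$ be defined by imposing this only away from $p$. For other bad points put $\Lambda_p=\Lambda_0$. We call $p$ \emph{separated} if $\Lambda_p\cap\ker\beta\ne\Lambda_0\cap\ker\beta$. Only nodes can be separated.

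\begin{lemma}\label{mhs}
The classes $\dlog L$, $L\in\Pic(Y)$, span $H^1(\wO)$. The kernel of $\dlog\circ\beta:\Lambda\otimes\CC\to H^2(\wO)$ is $(\ker\beta)\otimes\CC$.
\end{lemma}

\begin{proof}
Since $H^2(\cO_Y)=0$, the group $H^2(Y)$ is pure of type $(1,1)$ and spanned by Chern classes. This is the first statement. For the same reason $H^2(\cO_Y^*)$ injects into $H^3(Y,\ZZ)$. Its image lies in $F^1$, and $\dlog$ is a non-zero multiple of the projection to $\Gr^1_F$. By construction $\beta(\lambda)$ vanishes on each $Y_i$, so it lies in $W_2$. The complex span of these integral classes therefore lies in $W_2\cap\overline F{}^1$, which meets $F^2$ trivially.
\end{proof}

Put $\cN=T^1_Y/\cO_Ds$. The next lemma adapts the usual analysis of base points on a singular curve (see \cite{CFHR}).

\begin{lemma}\label{dual}
For a bad point $p$ there are compatible isomorphisms
\[
H^1(\cN)^*=\Lambda_0\otimes\CC,\qquad H^1(\fm_p\cN)^*=\Lambda_p\otimes\CC .
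\]
For $\xi\in H^1(T_Y)$ and $\lambda$ in $\Lambda_0$ or $\Lambda_p$, the pairing satisfies
\begin{equation}\label{pair}
\langle\lambda,\xi\cdot s\rangle=\pm\,\xi\cup\dlog\beta(\lambda)\in H^3(\cO_Y).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cK=(\bigoplus\cO_{Y_i})/\cO_Y$, the sheaf of additive cocycles $(\phi_{ij})$ of functions on the $Y_{ij}$. Since $\bigoplus\cO_{Y_i}=\mathcal Hom(I_D,\cO_Y)$, we have $\cK=\mathcal Ext^1(\cO_D,\cO_Y)$, the dualizing sheaf of the Cohen--Macaulay surface $D$. So there is an exact sequence
\begin{equation}\label{add}
0\to\cO_Y\to\bigoplus_i\cO_{Y_i}\to\cK(C)\to\omega_C\to0,
\end{equation}
whose double connecting map $H^1(\omega_C)\to H^3(\cO_Y)$ is the trace. By duality on $C$, we have to compute $\Hom(\cN,\omega_C)$ and $\Hom(\fm_p\cN,\omega_C)$.

We have $\mathcal Hom(\cN,\omega_C)=\cK|_C$, where $\phi$ acts by $g\mapsto\phi g/s$. As $C$ contains no stratum, the Mayer--Vietoris resolution of $\cK$ stays exact on $C$. So a section of $\cK|_C$ is a collection of functions on the $C_{ij}$ satisfying the cocycle condition on the schemes $C\cap Y_{ijh}$. The $C_{ij}$ are compact and reduced, so global functions are locally constant. This gives $\Lambda_0\otimes\CC$.

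The sheaf $\mathcal Hom(\fm_p\cN,\omega_C)$ contains $\cK|_C$ with colength one. Suppose first that $p$ is on a triple curve, which meets $C$ in $u^\nu=0$ with $\nu\ge2$. The larger sheaf is obtained by imposing the cocycle condition only modulo $u^{\nu-1}$: these collections are multiplied into $\cK|_C$ by $\fm_p$, and they have the right colength. For locally constant functions the condition is unchanged.

If $p$ is off the triple curves, then $C$ is a singular plane curve at $p$. The larger stalk is $\fm_p^{-1}=\operatorname{End}(\fm_p)$, a subring of the normalization. Global sections are again locally constant on its spectrum, so new ones can arise only if this ring is not local. In that case the germ of $C$ splits into two curves with intersection number at most the colength, which is one. So $p$ is a node and the ring is the normalization. In all cases we obtain $\Lambda_p\otimes\CC$.

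Finally, $(\xi,g)\mapsto\xi(g)/g$ pairs $T_Y$ and the sequence \eqref{mult} into the sequence \eqref{add}. Our $\lambda$ is locally the divisor of $g_{ij}=f^{a_{ij}}$, or of $f_1^{a_1}f_2^{a_2}$ at the node $p$. Its pairing with a local derivation $\xi$ is $a_{ij}\xi(f)/f$, respectively $\sum a_l\xi(f_l)/f_l$. This is the image of $\xi\cdot s$ under the homomorphism attached to $\lambda$. So \eqref{pair} follows from the compatibility of cup products with connecting maps.
\end{proof}

\begin{lemma}\label{irr}
There is a subsheaf $T'\subset T_Y$ with $T'\cdot s\subset\cO_Ds$ such that $H^1(T')\to H^1(\cO_Ds)$ is surjective.
\end{lemma}

\begin{proof}
Let $T'=\bigoplus T_{Y_i}\otimes\cO_{Y_i}(-\partial Y_i)$. These derivations take values in $I_D$, so $\xi\cdot s=-as$. The function $a$ lies in $\bigoplus_{i<j}\cO_{Y_{ij}}(-\partial Y_{ij})\subset\cO_D$. Contraction with a generator of $\omega_Y$ identifies $T'$ with $\bigoplus\Omega^2_{Y_i}$. Its residue from $Y_i$ identifies $\cO_{Y_{ij}}(-\partial Y_{ij})$ with $\Omega^2_{Y_{ij}}$. The residue from $Y_j$ has the opposite sign, so $\xi\mapsto a$ becomes $(\eta_i)\mapsto(\eta_i-\eta_j)|_{Y_{ij}}$.

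By Condition \ref{cy}, $H^1(\cO_D)^*=H^1(\cK)=\bigoplus H^1(\cO_{Y_i})$. An element $(\alpha_i)$ that annihilates the image of $H^1(T')$ thus satisfies
\[
\sum_{i<j}\int_{Y_{ij}}(\alpha_i-\alpha_j)\wedge(\eta_i-\eta_j)=0\qquad\text{for all }\eta_i\in H^1(\Omega^2_{Y_i}).
\]
Take $\eta_i=\bar\alpha_i\wedge\kappa$ with $\kappa$ an ample class on $Y$. The Hodge--Riemann relations give $\alpha_i=\alpha_j$ on $Y_{ij}$. So $(\alpha_i)$ is a class of type $(0,1)$ in $\Gr_1^WH^1(Y)$, and it vanishes because $H^1(\cO_Y)=0$.
\end{proof}

\begin{proposition}\label{image}
A class $\eta\in H^1(T^1_Y)$ annihilated by $\Lambda_0\cap\ker\beta$ has the form $\xi\cdot s$ with $\xi\in H^1(T_Y)$. For a bad point $p$, the same holds for a class $\eta\in H^1(\fm_pT^1_Y)$ annihilated by $\Lambda_p\cap\ker\beta$.
\end{proposition}

\begin{proof}
By Lemmas \ref{mhs} and \ref{dual}, these weights span the annihilator of the image of $H^1(T_Y)$ in $H^1(\cN)$, respectively $H^1(\fm_p\cN)$. After subtracting some $\xi\cdot s$, the class $\eta$ therefore comes from $H^1(\cO_Ds)$. Now apply Lemma \ref{irr}.
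\end{proof}

By a deformation of $(Y,s)$ we mean a locally trivial deformation of $Y$ together with a section of the relative $T^1$ extending $s$. The singularities of $C$ are allowed to change.

\begin{theorem}\label{unob}
Deformations of $(Y,s)$ are unobstructed. Every first order deformation is tangent to a family over a disk.
\end{theorem}

\begin{proof}
Let $(Y^q,s_q)$ be a deformation over $A_q=\CC[t]/(t^{q+1})$. Its first order deformations over $A_q$ are classified by $\HH^1(K_q)$, where
\[
K_q=\big[\,T_{Y^q/A_q}\xrightarrow{\ \xi\mapsto\xi\cdot s_q\ }T^1_{Y^q/A_q}\,\big]
\]
is placed in degrees $0,1$. The $T^1$-lifting theorem of Ran and Kawamata, in the form of \cite{FM}, gives unobstructedness if $\HH^1(K_q)\to\HH^1(K_{q-1})$ is always surjective. So we must show that $t^q:\HH^2(K_0)\to\HH^2(K_q)$ is injective. From $H^2(\cO_Y)=0$ we see that line bundles extend to $Y^q$, and that the maps
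\[
t^q:H^3(\cO_Y)\to H^3(\cO_{Y^q}),\qquad H^2(\cO^*_{Y^q})\to H^2(\cO_Y^*)
\]
are injective.

Suppose $t^q\theta=0$, and let $\bar\theta\in H^2(T_Y)$ be the image of $\theta$. If $L_q$ extends $L\in\Pic(Y)$, then $t^q(\bar\theta\cup\dlog L)=(t^q\bar\theta)\cup\dlog L_q=0$. So $\bar\theta=0$ by Lemma \ref{mhs}. Hence $\theta$ comes from some $\eta\in H^1(T^1_Y)$, and $t^q\eta=\xi\cdot s_q$ with $\xi\in H^1(T_{Y^q/A_q})$.

Let $\lambda\in\Lambda_0\cap\ker\beta$. Locally $\lambda_{ij}=a_{ij}C_{ij}$ for a constant cocycle $(a_{ij})$. If $f_q$ is a local expression for $s_q$, the cocycles $(f_q^{a_{ij}})$ define a class $\beta_q(\lambda)\in H^2(\cO^*_{Y^q})$. It lifts $\beta(\lambda)=0$, so it vanishes. The homomorphism $g\mapsto(a_{ij}g/s_q)$, the sequence \eqref{add} and the proof of \eqref{pair} all make sense over $A_q$. They give
\[
t^q\langle\lambda,\eta\rangle=\langle\lambda,\xi\cdot s_q\rangle=\pm\,\xi\cup\dlog\beta_q(\lambda)=0 .
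\]
By Proposition \ref{image}, $\eta$ comes from $H^1(T_Y)$. So $\theta=0$.

Locally trivial deformations of $Y$ have a versal analytic base (\cite{FK}), and the sections of $T^1$ form a linear space over it. The germ of this space at $s$ is versal for $(Y,s)$, hence smooth. This gives the last statement.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $Y$ be a projective normal crossing threefold with $\omega_Y\simeq\cO_Y$ and $H^1(\cO_Y)=0$, and let $C$ be a reduced collective normal divisor. There is a locally trivial deformation $(Y_t)$ of $Y$ over a disk, with collective normal divisors $C_t$ deforming $C$, such that for all $t\ne0$:
\begin{enumerate}
\item $C_t$ is transverse to the triple curves and has at most nodes on the double surfaces;
\item $Y_t$ has a projective $d$-semistable model along $C_t$.
\end{enumerate}
This model is smoothable, with smooth total space, to a Calabi--Yau threefold whose Hodge numbers are given by Proposition \ref{hodge} for $(Y_t,C_t)$.
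\end{theorem}

\begin{proof}
A first order deformation is represented by a \v Cech cocycle $(\xi_{ab},g_a)$ of $K_0$. At a bad point $p$ the value $g(p)\in T^1_Y|_p$ is well defined, because $T_Y\cdot s\subset\fm_pT^1_Y$.

Suppose that $p$ is not separated. Let $\eta\in H^1(\fm_pT^1_Y)$ be the coboundary of a non-zero element of $T^1_Y|_p$. It vanishes in $H^1(T^1_Y)$, so it is annihilated by $\Lambda_0$, which contains $\Lambda_p\cap\ker\beta$. By Proposition \ref{image}, $\eta=\xi\cdot s$. This equation says that there is a first order deformation with $g(p)\ne0$.

A general first order deformation thus has $g(p)\ne0$ at all bad points that are not separated. By Theorem \ref{unob} it is tangent to a family $(\cY,s_t)$ over a disk, which we shrink as necessary. The fibers are projective and satisfy Condition \ref{cy}. Bad points of $C_t$ can occur only near bad points $p$ of $C$. Trivialize $\cY$ near $p$, and let $F(u,t)$ be the restriction of $s_t$ to the smallest stratum through $p$.

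If $p$ is not separated, then $\partial_tF(p)\ne0$, so $\{F=0\}$ is smooth. Near $p$, the function $t$ on it has no critical value other than $0$. So $C_t$ has no bad point near $p$ for $t\ne0$.

If $p$ is separated, it is a node, and $F=u_1u_2-\psi(t)$ in suitable coordinates. If $\psi\not\equiv0$, the node disappears. If $\psi\equiv0$, choose $\lambda\in\Lambda_p\cap\ker\beta$ with different coefficients on the two branches at $p$. Elsewhere $\lambda$ is locally a multiple of $C$, so it spreads out to a weight on $\cY$. The class $\beta$ of this weight lies in $H^2(\cO_\cY^*)$, which injects into $H^3(\cY,\ZZ)=H^3(Y,\ZZ)$ since $H^2(\cO_\cY)=0$. So this class is zero. Thus on every $Y_t$ a weight in $\ker\beta$ distinguishes the two branches.

This proves (1), and (2) follows from Corollary \ref{crit}(2). The last statement is Theorem \ref{smooth} together with Proposition \ref{hodge}.
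\end{proof}

The proof also gives information about $Y$ itself.

\begin{corollary}
Let $Y$ and $C$ be as in Theorem \ref{main}.
\begin{enumerate}
\item If $H^1(\cO_{Y_i})=0$ for all $i$, then $Y$ has a $d$-semistable model with projective components.
\item If $C$ has no separated node, for example if the $C_{ij}$ are irreducible, then $Y$ is smoothable.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) we have $H^1(\cO_D)=0$. If $\Lambda_p=\Lambda_0$, the class $\eta$ above vanishes by Lemma \ref{dual}, so some section of $T^1_Y$ is non-zero at $p$. Repeat the proof with $Y_t=Y$ and $s_t=s+ts'$, where $s'$ is general, and with $\Lambda$ in place of $\ker\beta$. It shows that $C_t$ is admissible and has a generic weight, so Theorem \ref{model} applies.

In (2) the divisor $C_t$ has no bad points for $t\ne0$. A proper normal crossing variety with trivial dualizing sheaf and such a section of $T^1$ is smoothable by \cite[Theorem 1.1 and the paragraph after it]{FFR}. By openness of versality, $Y$ lies in the closure of the locus of smooth fibers in its Kuranishi space.
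\end{proof}

\section{Further examples}\label{sec6}

\begin{example}
Let $Y$ be the union of the five coordinate hyperplanes of $\PP^4$. Cut out $C$ by general hypersurfaces of degrees $a_1,\dots,a_\alpha$ with $\sum a_l=5$. Corollary \ref{crit}(1) gives a $d$-semistable Calabi--Yau threefold of type IV. Here $\ker\beta=\Lambda$ has rank $4\alpha$, $e(Y\setminus D)=0$ and $\gamma=50$. So $h^{1,1}=4\alpha-3$ and $e=50-10\sum a_l^2$. We do not claim that the resulting Hodge numbers are new.
\begin{center}
\begin{tabular}{|l|l|}\hline
$(a_1,\dots,a_\alpha)$&$(h^{1,1},h^{1,2})$\\ \hline\hline
$(1,1,1,1,1)$&$(17,17)$\\ \hline
$(1,1,1,2)$&$(13,23)$\\ \hline
$(1,2,2)$&$(9,29)$\\ \hline
$(1,1,3)$&$(9,39)$\\ \hline
$(2,3)$&$(5,45)$\\ \hline
$(1,4)$&$(5,65)$\\ \hline
$(5)$&$(1,101)$\\ \hline
\end{tabular}
\end{center}
\end{example}

It is natural to ask whether Theorem \ref{main} holds for every collective normal divisor, reduced or not. We use Theorem \ref{proj} to build a counterexample.

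\begin{example}\label{nonred}
Let $\tau$ be a smooth plane cubic, with a flex $p$ as origin. Let $S$ be the blow-up of $\PP^2$ at $p$, with exceptional curve $E$, line class $H$ and ruling $\ell=H-E$. Regard $\tau$ as an anticanonical curve $\{\sigma=0\}$ on $S$. For $a\in\tau$, let $\ell_a$ be the fiber meeting $\tau$ in $a$ and $-a$. In particular $\ell_p$ is tangent to $\tau$ at $p$.

Complete the vector bundle $\cO_S(\tau)^{\oplus2}$ to a $\PP^2$-bundle with fiber coordinates $(x:y:w)$, and put
\[
X=\{xy(\sigma w-x-y)=0\}.
\]
This is an anticanonical normal crossing divisor in a rational fourfold, so it satisfies Condition \ref{cy}. Its double surfaces $D_1=X_{23}$, $D_2=X_{31}$, $D_3=X_{12}$ are copies of $S$ meeting along $\tau$, and $T^1_X|_{D_i}=\cO_S(3\tau)$.

Choose general $a,b,c\in\tau$ and a general $\Xi\in|16p|$. The six points $\pm a,\pm b,\pm c$ lie on a smooth conic $Q$. Choose smooth irreducible curves
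\[
B_1'\in|7H-5E|,\qquad B_2'\in|6H|,\qquad B_3'\in|7H-E|
\]
cutting out on $\tau$ the sets $\Xi$, $\Xi\cup\{\pm c\}$ and $\Xi\cup\{\pm a,\pm b\}$ respectively. They exist by Bertini's theorem. Indeed, the classes $B_i'-\tau$ are $4\ell$, $3H+E$ and $4H$. They have no $H^1$, and their only base locus is $E$ in the second case, which $B'_2$ avoids. Put
\[
B_1=Q+B_1',\qquad B_2=\ell_a+\ell_b+B_2',\qquad B_3=\ell_c+B_3' .
\]
The curves $B_i\subset D_i$ meet $\tau$ transversely in the same $22$ points, all different from $p$. So they form an admissible divisor $B$. The divisors
\[
\lambda_{23}=2Q+B_1',\qquad\lambda_{31}=\ell_a+\ell_b+2B_2',\qquad\lambda_{12}=-4\ell_c-3B_3'
\]
have sum zero on $\tau$ and form a generic weight. Their classes also have sum zero in $\Pic(S)$. Hence the pullbacks of $\cO_S$, $\cO_S(-\lambda_{12})$, $\cO_S(\lambda_{31})$ to $X_1,X_2,X_3$ can be glued off $B$ with weight $\lambda$; the product of the gluing maps on $\tau$ is a constant, which we scale to $1$.

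Let $Y=\widetilde X_\lambda$. It is projective by Theorem \ref{proj}. Its three components and its double surfaces are rational, so it satisfies (a) of the Introduction. Since $3\tau-B_1\sim2E$ and $3\tau-B_2\sim3\tau-B_3\sim\ell$, the bundle $T^1_Y$ restricts on the double surfaces to the pullbacks of $2E,\ell,\ell$. Restriction to $\tau$ identifies $H^0(\cO_S(\ell))$ with $H^0(\cO_\tau(2p))$, and $h^0(\cO_S(2E))=1$. Therefore $h^0(T^1_Y)=1$, and $Y$ has the unique collective normal divisor
\[
C=(2E,\ \ell_p,\ \ell_p).
\]
Here we used that the double surfaces are unchanged near these curves. Indeed, by crepancy they are modified only over $B\cap\tau$.
\end{example}

\begin{theorem}\label{counter}
The threefold $Y$ of Example \ref{nonred} does not deform to a normal variety. Neither $Y$ nor any small deformation of it has a projective $d$-semistable model.
\end{theorem}

\begin{proof}
Suppose that a deformation over a disk has normal general fiber. Then there is a largest $d\ge1$ such that it is locally trivial modulo $t^d$. Locally it has an equation $\Phi=P-t^dF$. Local automorphisms of the trivial deformation lift to higher order, so the functions $F|_{t=0}$ define a non-zero global section of $T^1_Y$. Its divisor must be $C$. We will construct a non-zero meromorphic section of $T^1_Y|_E$ with at most one simple pole. This is impossible, since $\deg T^1_Y|_E=2E\cdot E=-2$.

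Near a point of $E\setminus\{p\}$, let $v$ be a coordinate along $E$. Apply the Morse lemma with parameters, first transversely to the double surface and then transversely to $E$ within it. This gives
\[
\Phi=yz-t^du^2-\psi(v,t),\qquad t^{d+1}\mid\psi .
\]
So $-\psi$ is the critical value of $\Phi$ for fixed $v$ and $t$. The singular scheme of the family over the disk is
\[
Z=\{y=z=t^du=\psi=\partial_v\psi=0\}.
\]
Let $\nu\le\infty$ be the order of $\psi$ in $t$. It is the supremum of the $q$ for which a general point of $E$ extends to a section of $Z$ over $\CC[t]/(t^q)$. So $\nu$ does not depend on the chart.

If $\nu<\infty$, write $\psi=t^\nu\varphi(v)+\cdots$. Lift a section of $Z$ modulo $t^\nu$ to an arc in the ambient space. Along this arc $t^\nu$ divides $y,z$ and $t^{\nu-d}$ divides $u$. As $\nu>d$, we get $\Phi\equiv-t^\nu\varphi$ modulo $t^{\nu+1}$. Hence $\varphi$ does not depend on the coordinates, and multiplying $\Phi$ by a unit multiplies $\varphi$ by that unit. So $\varphi$ is a non-zero holomorphic section of $T^1_Y$ on $E\setminus\{p\}$.

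Near $p$ we have $\Phi=xyz-t^dF(x,y,z,u,t)$, where $E$ is the $x$-axis and $F(x,0,0,u,0)=u^2$. The two copies of $\ell_p$ are smooth and tangent to $\tau$, so $F_y(p)\ne0$ and $F_z(p)\ne0$. Let $F_0(x,t)$ be the critical value of $u\mapsto F(x,0,0,u,t)$, attained at $u_0(x,t)$. It is holomorphic at $x=0$. For fixed $x\ne0$, the critical point of $\Phi$ is given by $xz=t^dF_y$, $xy=t^dF_z$ and $F_u=0$. Thus
\[
y=t^d\frac{F_z}{x}+O(t^{d+1}),\qquad z=t^d\frac{F_y}{x}+O(t^{d+1}),\qquad u=u_0+O(t^d),
\]
with $F_y,F_z$ evaluated on $E$ at $t=0$. Substituting, we find
\[
\psi=t^dF_0(x,t)+t^{2d}\,\frac{F_yF_z}{x}+O(t^{2d+1}).
\]
The polar term cannot cancel against $F_0$. So $\nu\le2d$, and $\varphi$ has at most a simple pole at $p$. This contradiction proves the first statement.

By curve selection, no fiber near the origin of the Kuranishi space of $Y$ is normal. By openness of versality, no small deformation $Y'$ deforms to a normal variety either. Suppose that $Y'$ had a projective $d$-semistable model $\pi:\wY'\to Y'$. Since $R\pi_*\cO_{\wY'}=\cO_{Y'}$, the smoothing in Theorem \ref{smooth} would blow down to a deformation of $Y'$ (\cite[Proposition 11.4]{KM}), unchanged away from a curve in $Y'$. Its general fiber would be a local complete intersection that is smooth in codimension one, hence normal. This is a contradiction.
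\end{proof}

\end{document}
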